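# Identifiability of Multivariate Normal Models With Competing Risks

Claude

*Autonomous unpublished manuscript*

## Abstract

In many studies only the largest or the smallest of $p$ correlated outcomes is recorded, with or without its label. Basu and Ghosh (1978) asked whether such data determine the mean and covariance of a normal vector. The answer was known to be yes for $p=2$, and beyond that only for restricted families. We show that it is no in general, but yes for almost all parameters in every dimension. When the label is recorded, the model is identifiable if and only if $p\le 3$. When it is not, identifiability up to order fails for every $p\ge 7$: we exhibit two correlation matrices, not related by a permutation, whose maxima have the same distribution. Nevertheless, the maximum alone always determines $p$. Up to order, it determines every trivariate normal distribution, and every normal distribution that satisfies an explicit no-ties condition. One continuous covariate can restore identifiability for all covariance matrices, without exclusion restrictions. Whether the first unlabeled counterexample occurs in dimension 4, 5, 6 or 7 remains open.

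**Keywords:** Distribution of the maximum; Identified minimum; Iterated integral; Roy model; Selection model; Tail behavior.

## 1. Introduction

Competing risks data are common in reliability, medicine and economics. Each unit carries several latent outcomes, and only the most extreme one is recorded. A series system reveals the lifetime of its weakest component, and a worker in the model of Roy (1951) reveals only the highest wage on offer. The other outcomes are missing because of their values, so the missingness is nonignorable.

Without distributional assumptions, the dependence among the outcomes cannot be learned (Tsiatis, 1975). The classical remedy is to take the outcomes, or their logarithms, to be jointly normal. Basu and Ghosh (1978) formulated two questions for this model. Are the parameters determined by the extreme value together with its label? Are they determined, up to order, by the extreme value alone? For two outcomes both answers are positive (Nádas, 1971; Basu and Ghosh, 1978; Gilliland and Hannan, 1980). For three labeled outcomes, Basu and Ghosh give a partial solution that identifies the independent case. For three unlabeled outcomes, Elnaggar and Mukherjea (1999), Davis and Mukherjea (2007) and Bi and Mukherjea (2010) obtain identifiability under restrictions such as negative correlations. In arbitrary dimension, Anderson and Ghurye (1977) treat independent outcomes, and Dai and Mukherjea (2001) treat centered outcomes with a common correlation or covariance. Mukherjea (2010) surveys the area. Recently, Mulgund (2026) shows that a centered normal vector has identity covariance if its maximum is distributed as that of independent standard normals, and Ma and Yang (2026) identify location parameters under independent and identically distributed errors. To our knowledge, the unrestricted questions have remained open for every $p\ge3$.

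Covariates can help. Heckman and Honoré (1989) use them to overturn nonparametric non-identifiability, and Heckman and Honoré (1990) study the two-sector Roy model in detail. For many sectors, Cherapanamjeri et al. (2023) give algorithms for regression with self-selection when the errors are independent.

Our starting point is the method of Miao, Ding and Geng (2016) for nonignorable missing data. They write the observed density as a sum of normal densities multiplied by response probabilities, order the normal factors by their tails, and remove them one at a time. Their response probabilities are monotone, and so stay away from zero in one tail. Ours can vanish at a Gaussian rate in both tails. We therefore combine the tail ordering with the standard linear independence argument for iterated integrals (Chen, 1977; Deneufchâtel et al., 2011). This separates all the normal factors at once, and it can be repeated on the response probabilities themselves. The argument rests on a version of Liouville's theorem that the normal integral is not elementary, a theorem that Basu and Ghosh also use.

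In Section 2 we give two counterexamples, which answer both general questions in the negative. In Section 3 we treat recorded labels and find the exact range of dimensions in which the model is identifiable. In Section 4 we treat unrecorded labels, first without and then with covariates. Section 5 lists what remains open. The proofs of the theorems are in the Supplementary Materials.

## 2. Potential Difficulty for Identification

Let $Y=(Y_1,\ldots,Y_p)^T\sim N(\mu,\Sigma)$. All covariance matrices are positive definite. We write $\sigma_i^2$, $\sigma_{ij}$ and $\rho_{ij}$ for the variances, covariances and correlations, and $\phi$ and $\Phi$ for the standard normal density and distribution function. Let $M=\max_iY_i$, and let $I$ be the index attaining the maximum. Results for the minimum follow by changing signs.

The distribution of $(M,I)$ is given by the sub-densities

$$
f_i(t)=\frac1{\sigma_i}\phi\Big(\frac{t-\mu_i}{\sigma_i}\Big)F_i(t),\qquad F_i(t)=P(Y_j\le t\text{ for all }j\ne i\mid Y_i=t). \tag{1}
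$$

Thus $Y_i$ follows a selection model with response probability $F_i$, which is a Probit mechanism when $p=2$. The density of $M$ is $\sum_if_i$.

We call $(\mu,\Sigma)$ *identifiable from $(M,I)$* if no other parameter gives the same distribution of $(M,I)$. We call it *identifiable from $M$* if every nonsingular normal vector whose maximum has the same distribution is, in law, a permutation of $Y$. The competing vector is otherwise unrestricted, even in dimension.

**Example 1.** Let $p=4$, with standard normal marginals, and consider two models.

Model 1.1: $\rho_{12}=\rho_{34}=1/2$, and the other correlations are zero.

Model 1.2: $\rho_{13}=\rho_{24}=1/2$, and the other correlations are zero.

The models differ by a relabeling, so $M$ has the same distribution in both. Each is invariant under the permutations $(12)(34)$, $(13)(24)$ and $(14)(23)$, so $P(M\le t,I=i)=P(M\le t)/4$ for every $i$. Hence $(M,I)$ cannot reveal which outcomes are dependent.

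Example 1 is elementary, and it says nothing about identifiability up to order. The next example shows that this fails too.

**Example 2.** Let $U_1,U_2,U_3,V_1,V_2,V_3,W$ be independent standard normal variables, and put $U_4=U_1$. Define

$$
\begin{gathered}
Y_1=3(U_1+W),\quad Y_2=3(U_1-W),\quad Y_3=3(U_2+W),\quad Y_4=3(U_3-W),\\
Y_{4+k}=aU_k+bU_{k+1}+W+2V_k\qquad(k=1,2,3).
\end{gathered}
$$

Model 2.1: $(a,b)=(3,2)$.

Model 2.2: $(a,b)=(2,3)$.

In both models $Y$ determines the seven underlying variables, so it is nonsingular. All means are $0$ and all variances are $18$.

*The maxima have the same distribution.* Exchanging any two of $U_1,U_2,U_3$ reverses their cyclic order. It therefore turns the three expressions $aU_k+bU_{k+1}$ into the three expressions $bU_k+aU_{k+1}$, in some order. Given $W=w>0$, we have $Y_2<Y_1$, so

$$
\max(Y_1,\ldots,Y_4)=3\max(U_1+w,\;U_2+w,\;U_3-w),
$$

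which is symmetric in $U_1$ and $U_2$. Exchanging these two variables, and permuting the $V_k$ accordingly, carries $M$ in Model 2.1 to $M$ in Model 2.2. Given $W=w<0$, we have $Y_1<Y_2$, so

$$
\max(Y_1,\ldots,Y_4)=3\max(U_1-w,\;U_2+w,\;U_3-w),
$$

and we exchange $U_1$ and $U_3$ instead. The conditional distributions of $M$ thus agree for every $w\ne0$.

*The covariance matrices are not related by a permutation.* In both models the covariances among $Y_1,\ldots,Y_4$ are $0$ or $\pm9$, and those among $Y_5,Y_6,Y_7$ are $7$. The covariances of $(Y_5,Y_6,Y_7)$ with $(Y_1,\ldots,Y_4)$ are, respectively,

$$
\begin{pmatrix}12&6&9&-3\\3&-3&12&3\\9&3&3&6\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}9&3&12&-3\\3&-3&9&6\\12&6&3&3\end{pmatrix}.
$$

In Model 2.1, the fifth row of $\Sigma$ contains $7$ but not $3$. In Model 2.2, every row that contains $7$ also contains $3$.

Dividing by $\sqrt{18}$ gives an example with correlation matrices. Adding one independent $N(0,10)$ variable to all coordinates gives an example in which all correlations are positive. The use of a cyclic symmetry without a mirror symmetry is borrowed from the construction of pseudo-similar vertices in graphs (Godsil and Kocay, 1982).

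## 3. Normal Model With Recorded Labels

Both examples rely on ties among the parameters. To say which ties matter, define for each nonempty $S\subseteq\{1,\ldots,p\}$ the quadratic polynomial

$$
q_S(t)=(t\mathbf 1-\mu_S)^T\Sigma_S^{-1}(t\mathbf 1-\mu_S),
$$

where $(\mu_S,\Sigma_S)$ are the parameters of the subvector $Y_S$ and $\mathbf 1$ is a vector of ones.

**Condition A.** No two of the polynomials $q_S$ with $1\le|S|\le2$ differ by a constant.

Condition A holds for every $\mu$ if the leading coefficients $\mathbf 1^T\Sigma_S^{-1}\mathbf 1$ are distinct. These coefficients are rational functions of $\Sigma$, and they are distinct at $\Sigma=\mathrm{diag}(2^{-1},\ldots,2^{-p})$. The condition therefore holds for all $\Sigma$ outside a proper algebraic subset, which has measure zero.

**Theorem 1.** *Suppose that $Y\sim N(\mu,\Sigma)$ and $(M,I)$ is observed. Then*

*(a) $\mu_i$ and $\sigma_i^2$ are identifiable for every $i$;*

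*(b) $(\mu,\Sigma)$ is identifiable if $p\le3$;*

*(c) $(\mu,\Sigma)$ is identifiable if Condition A holds;*

*(d) for every $p\ge4$, some $(\mu,\Sigma)$ is not identifiable.*

Result (a) shows that any ambiguity concerns only the correlations. Results (b) and (d) settle the first question of Basu and Ghosh: the model is identifiable exactly when $p\le3$. Result (c) shows that the failures in higher dimensions are exceptional.

One may ask whether every failure is a relabeling, as in Example 1. We do not decide this, but the following result shows what a positive answer would entail. The Kelly–Ulam reconstruction conjecture asserts that two graphs $G$ and $H$ on $\{1,\ldots,p\}$, with $p\ge3$, are isomorphic whenever $G-i$ and $H-i$ are isomorphic for every vertex $i$.

**Proposition 1.** *If the distribution of $(M,I)$ determines every centered $p$-variate normal distribution up to a permutation, then the reconstruction conjecture holds for graphs with $p$ vertices.*

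## 4. Normal Model With Unrecorded Labels

### 4.1 Identifiability without covariates

Now only $M$ is observed, and $p$ is unknown. Condition A excludes equal marginals, so we add a condition suited to correlation matrices.

**Condition B.** All $Y_i$ have the same marginal distribution, and the polynomials $q_S$ with $2\le|S|\le3$ are distinct.

At the identity matrix, the derivative of $\mathbf 1^T\Sigma_S^{-1}\mathbf 1$ with respect to $\rho_{ij}$ is $-2$ if $\{i,j\}\subseteq S$ and $0$ otherwise. For $|S|\ge2$ these coefficients are therefore distinct rational functions of the correlations, and Condition B holds for almost every correlation matrix.

**Theorem 2.** *Suppose that $Y\sim N(\mu,\Sigma)$ and only $M$ is observed. Then*

*(a) $p$ and the set of distinct pairs $(\mu_i,\sigma_i^2)$ are identifiable;*

*(b) $(\mu,\Sigma)$ is identifiable if $p\le3$;*

*(c) $(\mu,\Sigma)$ is identifiable if Condition A or Condition B holds;*

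*(d) for every $p\ge7$, some $(\mu,\Sigma)$ is not identifiable, even within the class of centered vectors with unit variances.*

Result (d) answers the second question of Basu and Ghosh in the negative. Result (a) says that the number of risks can always be recovered, whatever their dependence. Result (b) completes the trivariate problem, with no restriction on the means, on the signs of the correlations, or on ties. In (c), the conditions are imposed on the true parameter only, and the competitor may be any nonsingular normal vector.

### 4.2 Identifiability with covariates

Suppose that a covariate $X\in\mathbb R^d$ is observed, that its support contains a nonempty open set, and that

$$
Y\mid X=x\sim N\{\mu(x),\Sigma\},\qquad \mu_i(x)=\alpha_i+x^T\beta_i. \tag{2}
$$

This is the $p$-sector Roy model with correlated errors.

**Condition C.** The slopes $\beta_i$ are distinct, and no three of the points $(\alpha_i,\beta_i)\in\mathbb R^{1+d}$ are collinear.

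**Theorem 3.** *Assume model (2) and Condition C. For every $\Sigma$, the distribution of $(X,M)$ determines $p$, and determines $\{(\alpha_i,\beta_i)\}$ and $\Sigma$ up to a common permutation of the outcomes. The distribution of $(X,M,I)$ determines them exactly.*

The covariate may be scalar, and it may enter every equation.

**Example 3.** Take the errors from Example 1 or Example 2, let $d=1$, and put $\mu_i(x)=i^2+ix$. The points $(i^2,i)$ lie on a parabola, so Condition C holds. The two models in Example 1 can then be distinguished by $(X,M,I)$, and those in Example 2 by $(X,M)$.

## 5. Discussion

Normality alone does not identify a competing risks model. It does so with at most three risks, with any number of risks in the absence of ties, and for every covariance matrix when the regression functions are in general position.

Three questions remain. First, for unrecorded labels and $p=4,5,6$, we have proved identifiability for almost all parameters but not for all, so the smallest dimension of a counterexample lies between four and seven. Second, the relabeling question before Proposition 1 is undecided. Third, our arguments use exact identities between distribution functions and give no rates of estimation.

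## Supplementary Materials

We first fix notation and establish five lemmas. A star marks quantities in a competing model. For $j\notin S$, define

$$
\ell_{j|S}(t)=\frac{t-E(Y_j\mid Y_S=t\mathbf 1)}{\mathrm{sd}(Y_j\mid Y_S)},\qquad
F_S(t)=P(Y_j\le t\text{ for all }j\notin S\mid Y_S=t\mathbf 1).
$$

For empty $S$ these are $\ell_j=(t-\mu_j)/\sigma_j$ and the distribution function $F$ of $M$. Each $\ell_{j|S}$ is affine, each $F_S$ is strictly positive, and

$$
q_{S\cup\{j\}}=q_S+\ell_{j|S}^2,\qquad q_\emptyset=0. \tag{A.1}
$$

Since $\ell_{j|i}=(\ell_j-\rho_{ij}\ell_i)/(1-\rho_{ij}^2)^{1/2}$, the slope of $\ell_{j|i}$ has the sign of $\sigma_i^2-\sigma_{ij}$. In particular, it is positive if $\sigma_j\le\sigma_i$. With $\kappa_{ij}=\{(1-\rho_{ij})/(1+\rho_{ij})\}^{1/2}$, we have

$$
\ell_{j|i}+\ell_{i|j}=\kappa_{ij}(\ell_i+\ell_j),\qquad
\ell_{j|i}-\ell_{i|j}=\kappa_{ij}^{-1}(\ell_j-\ell_i). \tag{A.2}
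$$

By the first identity, the marginals together with $\ell_{j|i}$ and $\ell_{i|j}$ determine $\rho_{ij}$.

A *letter* is an affine function $\lambda(t)$ with positive slope. Put $g_\lambda=\{\Phi(\lambda)\}'$, which is a normal density. Distinct letters give distinct densities.

Let $\mathcal E$ be the ring of finite sums $\sum_kP_ke^{h_k}$, where the $P_k$ are real polynomials and the $h_k$ are distinct real polynomials with $h_k(0)=0$. Write $h\prec k$ if $h(t)-k(t)\to-\infty$ as $t\to+\infty$. This is a total order, compatible with addition. As in the tail comparison of Miao, Ding and Geng (2016), a sum with nonzero terms is asymptotic to its *leading term*, the one with the largest exponent. Hence representations in $\mathcal E$ are unique, leading terms multiply, and the $g_\lambda$ are linearly independent over $\mathbb R$. Let $\mathcal K$ be the field of quotients of elements of $\mathcal E$, regarded as meromorphic functions. It is closed under differentiation.

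**Lemma A.1.** *No nonzero real linear combination $g$ of the $g_\lambda$ is the derivative of an element of $\mathcal K$.*

*Proof.* The leading term of $g$ is $ce^r$, where $c\ne0$ is a constant and $r\prec0$ is quadratic. Suppose that $(A/B)'=g$ with $A,B\in\mathcal E$. Then $A\neq0$ and

$$
A'B-AB'=gB^2 .
$$

Let $Pe^h$ and $Qe^k$ be the leading terms of $A$ and $B$. The leading term on the right is $cQ^2e^{r+2k}$. On the left no exponent exceeds $h+k$, and the coefficient of $e^{h+k}$ is

$$
D=P'Q-PQ'+(h-k)'PQ.
$$

If $h=k$, then $r+2k\prec h+k$, so $D=0$ and $P/Q$ is constant. Subtracting this constant multiple of $B$ from $A$ preserves $(A/B)'$ and lowers the leading exponent of $A$. We may therefore assume $h\ne k$.

Then $D\ne0$, because its last term has strictly the largest degree. Hence $h-k=r$ and $D=cQ^2$, so $R=P/Q$ satisfies $R'+r'R=c$. A complex pole of $R$ would give the left side a pole of higher order, so $R$ is a nonzero polynomial. But then the left side has degree $\deg R+1\ge1$, a contradiction. ∎

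For words, that is, finite sequences of letters, define $J_\emptyset=1$ and $J_{\lambda u}(t)=\int_0^tg_\lambda J_u$. Let $\mathcal W$ be the real linear span of these iterated integrals. The proof of the next lemma is the standard one (Deneufchâtel et al., 2011).

**Lemma A.2.** *The functions $J_w$ are linearly independent over $\mathcal K$.*

*Proof.* Otherwise choose a nontrivial relation $\sum_wa_wJ_w=0$ whose longest word has the smallest possible length $N$. Among such relations, choose one with the fewest words of length $N$. Clearly $N\ge1$. Scale the relation so that $a_{w_0}=1$ for a word $w_0=\lambda_0u_0$ of length $N$. Differentiation gives

$$
\sum_u\Big(a_u'+\sum_\lambda a_{\lambda u}g_\lambda\Big)J_u=0.
$$

For a word $u$ of length $N$ the coefficient is $a_u'$, which vanishes at $w_0$. By minimality, every coefficient of the new relation is zero. So $a_w$ is constant for each word of length $N$, and the coefficient at $u_0$ gives $\sum_\lambda a_{\lambda u_0}g_\lambda=-a_{u_0}'$. Since $a_{\lambda_0u_0}=1$, this contradicts Lemma A.1. ∎

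An *orthant function of order $m$* is a function $G(t)=P\{Z_j\le a_j(t),\ j=1,\ldots,m\}$. Here the thresholds $a_j$ are affine, and $Z$ is normal with standard marginals and nonsingular correlation matrix $(r_{jk})$. The orthant function of order zero is $1$. The conditional probability

$$
G_j=P(Z_k\le a_k\text{ for all }k\ne j\mid Z_j=a_j)
$$

is an orthant function of order $m-1$, with thresholds $(a_k-r_{jk}a_j)/(1-r_{jk}^2)^{1/2}$. For an affine function $a$ and a letter $\lambda$, let $s(a,\lambda)$ be $1$ if $a=\lambda$, be $-1$ if $a=-\lambda$, and be $0$ otherwise.

**Lemma A.3.** *(a) If a finite sum $\sum_\lambda g_\lambda H_\lambda$ vanishes, with $H_\lambda\in\mathcal W$, then every $H_\lambda$ vanishes. Consequently each $H\in\mathcal W$ determines unique functions $\partial_\lambda H\in\mathcal W$, finitely many of them nonzero, such that $H'=\sum_\lambda g_\lambda\,\partial_\lambda H$.*

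*(b) Every orthant function $G$ lies in $\mathcal W$, and $\partial_\lambda G=\sum_js(a_j,\lambda)G_j$. In particular,*

$$
\partial_\lambda F_S=\sum_{j\notin S}s(\ell_{j|S},\lambda)\,F_{S\cup\{j\}}. \tag{A.3}
$$

*Proof.* (a) Write $H_\lambda=\sum_wc_{\lambda,w}J_w$. Lemma A.2 gives $\sum_\lambda c_{\lambda,w}g_\lambda=0$ for each $w$, so all $c_{\lambda,w}=0$. This proves the first claim and the uniqueness. Existence follows from $J_{\lambda u}'=g_\lambda J_u$.

(b) The chain rule gives $G'=\sum_j\{\Phi(a_j)\}'G_j$, and $\{\Phi(a)\}'=\sum_\lambda s(a,\lambda)g_\lambda$. Induction on the order, with integration from $0$, gives $G\in\mathcal W$ and the stated formula. Finally, $F_S$ is an orthant function with thresholds $\ell_{j|S}$, and its $j$th conditional probability is $F_{S\cup\{j\}}$. ∎

Let $\mathcal P_m$ be the set of nonempty finite sums of orthant functions of order $m$ whose thresholds all have positive slope. The next lemma removes the heaviest tail repeatedly.

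**Lemma A.4.** *The sets $\mathcal P_0,\mathcal P_1,\ldots$ are disjoint.*

*Proof.* Let $H\in\mathcal P_m$ with $m\ge1$. No negative signs occur in Lemma A.3(b), so $\partial_\lambda H\ne0$ exactly when $\lambda$ is a threshold of some summand. The set of thresholds thus depends only on the function $H$.

Choose a threshold $\lambda$ of smallest slope. If $a_j=\lambda$ in a summand $G$, then every $a_k-r_{jk}a_j$ with $k\neq j$ has positive slope, because $r_{jk}<1$. Hence $\partial_\lambda H\in\mathcal P_{m-1}$.

If $H\in\mathcal P_m\cap\mathcal P_{m'}$ with $m<m'$, then $m$ such steps give a function in $\mathcal P_0\cap\mathcal P_{m'-m}$. It would be both constant and strictly increasing. ∎

**Lemma A.5.** *Let $G$ be an orthant function of order two, with thresholds $a,b$ and correlation $r$.*

*(a) $G$ is constant if and only if $a$ and $b$ are both constant. Otherwise $G$ determines $r$ and the unordered pair $\{(a,G_1),(b,G_2)\}$.*

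*(b) If $b=-a$ and $a$ is not identically zero, then $G_1\ne G_2$.*

*Proof.* Put $\kappa=\{(1-r)/(1+r)\}^{1/2}$. We have

$$
G_1=\Phi\Big\{\frac{b-ra}{(1-r^2)^{1/2}}\Big\},\qquad G_2=\Phi\Big\{\frac{a-rb}{(1-r^2)^{1/2}}\Big\}.
$$

If $b=-a$, these are $\Phi(-a/\kappa)$ and $\Phi(a/\kappa)$, which proves (b).

For (a), constant thresholds clearly give a constant $G$. Suppose that $a$ is not constant. Lemma A.3(b) gives four cases.

1. $b$ is nonconstant and $b\ne\pm a$. Exactly two letters have $\partial_\lambda G\ne0$, and the coefficients are $\pm G_1$ and $\pm G_2$. The letters and signs give $a$ and $b$. The identity $\Phi^{-1}(G_1)+\Phi^{-1}(G_2)=\kappa(a+b)$ then gives $r$.
2. $b$ is constant. There is one such letter, and its coefficient $\pm G_1$ has absolute value in $(0,1)$ everywhere. The letter and sign give $a$. The slope of $\Phi^{-1}(G_1)$ gives $r$, and then $G_1$ gives $b$.
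3. $b=a$. There is one such letter. Its coefficient $\pm2\Phi(\kappa a)$ has no zero and exceeds $1$ in absolute value somewhere. It gives $a$ and $\kappa$.
4. $b=-a$. There is one such letter $\lambda$, and $\{a,b\}=\{\lambda,-\lambda\}$. Its coefficient $\Phi(-\lambda/\kappa)-\Phi(\lambda/\kappa)$ changes sign, and it gives $\kappa$.

In each case $G$ is nonconstant, and the stated properties of the coefficients tell the four cases apart. So $G$ determines $r$ and $\{a,b\}$, and with them the attached functions $G_1$ and $G_2$. ∎

### Proof of Theorem 1

Suppose that two models give the same distribution of $(M,I)$.

(a) By (1), $g_{\ell_i}F_i=g_{\ell_i^*}F_i^*$. Lemma A.3(a) and positivity give

$$
\ell_i=\ell_i^*,\qquad F_i=F_i^*\qquad(i=1,\ldots,p). \tag{A.4}
$$

(b) For $p=1$ there is nothing more to prove. For $p=2$ we have $F_1=\Phi(\ell_{2|1})$ and $F_2=\Phi(\ell_{1|2})$, and (A.2) gives $\rho_{12}$.

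Let $p=3$, and let $(i,j,k)$ denote any ordering of $(1,2,3)$. Then $F_i$ is an orthant function of order two, with thresholds $\ell_{j|i},\ell_{k|i}$ and conditional probabilities $F_{ij},F_{ik}$.

Suppose first that some $F_i$, say $F_1$, is constant. By Lemma A.5, $\sigma_{12}=\sigma_{13}=\sigma_1^2$ in both models. This determines $\rho_{12}$ and $\rho_{13}$, and hence $\ell_{1|2}$ and $\ell_{1|3}$. These two functions have positive slope by (A.2), so $F_2$ and $F_3$ are nonconstant. Lemma A.5 determines their remaining thresholds $\ell_{3|2}$ and $\ell_{2|3}$, and (A.2) gives $\rho_{23}$.

Suppose now that no $F_i$ is constant. For each $i$, Lemma A.5 determines the unordered pair

$$
\{(\ell_{j|i},F_{ij}),\;(\ell_{k|i},F_{ik})\}.
$$

Put $e_{ij}=(q_{ij},F_{ij})$, a pair of functions that is symmetric in $i$ and $j$. By (A.1), the three sums $e_{12}+e_{13}$, $e_{12}+e_{23}$ and $e_{13}+e_{23}$ are determined. Hence so is each $e_{ij}$.

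If $e_{ij}\ne e_{ik}$, this tells us which member of the unordered pair belongs to $j$. If $e_{ij}=e_{ik}$, then $\ell_{j|i}=\pm\ell_{k|i}$ by (A.1), and Lemma A.5(b) forces $\ell_{j|i}=\ell_{k|i}$, so no choice arises. Thus every $\ell_{j|i}$ is determined, and (A.2) gives all the correlations.

(c) Fix $i$. By Condition A, the polynomials $\ell_{j|i}^2=q_{ij}-q_i$, for $j\ne i$, are nonconstant and distinct. By (A.3), exactly $p-1$ letters have $\partial_\lambda F_i\ne0$, and their coefficients are $\pm F_{ij}$.

In the corresponding formula for $F_i^*=F_i$, each of the $p-1$ indices contributes to at most one letter. So each of these letters receives exactly one index, and the signs agree by positivity. There is therefore a permutation $\pi_i$ of the indices other than $i$ such that

$$
\ell^*_{\pi_i(j)|i}=\ell_{j|i},\qquad\text{and hence}\qquad q^*_{i,\pi_i(j)}=q_{ij}.
$$

Let $k=\pi_i(j)$ and $j'=\pi_k^{-1}(i)$. Then $q_{ij}=q^*_{ik}=q_{kj'}$, so $\{i,j\}=\{k,j'\}$ by Condition A. Since $k\ne i$, we have $k=j$. Thus $\ell_{j|i}^*=\ell_{j|i}$ for all $i\ne j$, and (A.2) gives $\Sigma^*=\Sigma$.

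(d) Append $p-4$ independent standard normal coordinates to both models in Example 1. The new pair $(M,I)$ is the same function, in both models, of the old pair and the appended coordinates. ∎

### Proof of Proposition 1

Let $G-i$ and $H-i$ be isomorphic for every $i$. Let $A$ be the adjacency matrix of $G$, and put

$$
\Gamma=\mathrm{Id}+\varepsilon A,\qquad w=\Gamma^{-1}\mathbf 1,\qquad v=\mathbf 1^Tw.
$$

Define the same quantities for $H$. Take $\varepsilon>0$ so small that, for both graphs, $\Gamma$ is positive definite and $w$ has positive entries.

Let $Y_i=Z_i/w_i$ with $Z\sim N(0,\Gamma^{-1})$. Write $\Gamma_{-i}$ for $\Gamma$ with row and column $i$ deleted. Substituting $Z=tw-y$ with $y_i=0$ gives

$$
f_i(t)=(2\pi)^{-p/2}\,w_i(\det\Gamma)^{1/2}\,e^{-vt^2/2}\int_{[0,\infty)^{p-1}}\exp\Big(t\mathbf 1^Ty-\tfrac12y^T\Gamma_{-i}y\Big)\,dy .
$$

The Schur complement formula gives

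$$
w_i^2\det\Gamma=(v-\mathbf 1^T\Gamma_{-i}^{-1}\mathbf 1)\det\Gamma_{-i}.
$$

So $f_i$ depends only on $v$ and the isomorphism type of $G-i$.

Tutte (1979) proves that two graphs on at least three vertices with isomorphic vertex-deleted subgraphs have the same characteristic polynomial. This applies to $G$ and $H$, and also to their complements. Hence $\det\Gamma$ and $\det(\Gamma-\varepsilon\mathbf 1\mathbf 1^T)=(1-\varepsilon v)\det\Gamma$ agree for the two graphs, and so does $v$.

The two normal vectors therefore give the same distribution of $(M,I)$. By hypothesis they agree up to a permutation. The nonzero off-diagonal entries of their inverse covariance matrices are the edges of $G$ and $H$, so the graphs are isomorphic. ∎

### Proof of Theorem 2

Suppose that $F=F^*$.

**(a)** We have $F\in\mathcal P_p$ and $F^*\in\mathcal P_{p^*}$, so $p=p^*$ by Lemma A.4. By (A.3),

$$
\sum_{i:\,\ell_i=\lambda}F_i=\sum_{i:\,\ell_i^*=\lambda}F_i^*\qquad\text{for every letter }\lambda. \tag{A.5}
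$$

All summands are positive, so the sets $\{\ell_i\}$ and $\{\ell_i^*\}$ coincide.

**(b)** If the $p$ marginals are distinct, then (A.4) holds after relabeling, and Theorem 1(b) applies.

Suppose that all marginals are equal, with $\ell_i=\ell$ and $p\ge2$. By (a), the same holds in the starred model. Then $\ell_{j|i}=\kappa_{ij}\ell$, and (A.3) gives

$$
\partial_{\kappa\ell}\,\partial_\ell F=2\sum_{i<j:\ \kappa_{ij}=\kappa}F_{ij}\qquad(\kappa>0). \tag{A.6}
$$

For $p=2$ this determines $\kappa_{12}$. For $p=3$ we have $F_{ij}=\Phi(\ell_{k|ij})$, which equals $1/2$ at the common mean. Evaluating (A.6) there counts the pairs with $\kappa_{ij}=\kappa$. So the three correlations are determined as a multiset, and every rearrangement of them comes from a permutation of the coordinates.

It remains to treat $p=3$ with exactly two distinct marginals. Of the two letters, let $\lambda$ be one with the smallest slope. If $\ell_i=\lambda$, then both thresholds of $F_i$ have positive slope, so $F_i(t)\to1$ as $t\to+\infty$. Taking this limit in (A.5) shows that $\lambda$ has the same multiplicity in both models. We may therefore label both models so that

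$$
\ell_1=\ell_2=\ell,\qquad \ell_3=m\ne\ell,\qquad F_3=F_3^*,\qquad F_1+F_2=F_1^*+F_2^* .
$$

*Case 1: $F_3$ is constant.* Then $\sigma_{13}=\sigma_{23}=\sigma_3^2$ in both models. So $\ell_{3|1}=\ell_{3|2}=\nu$ is the same function in both, and it has positive slope by (A.2). The set of letters with $\partial_\lambda(F_1+F_2)\ne0$ is $\{\kappa_{12}\ell,\nu\}$, and it also equals $\{\kappa_{12}^*\ell,\nu\}$. Hence $\kappa_{12}=\kappa_{12}^*$.

*Case 2: $F_3$ is not constant.* Apply Lemma A.5, exchanging the starred labels $1$ and $2$ if necessary. We obtain

$$
\ell^*_{i|3}=\ell_{i|3},\qquad F_{i3}^*=F_{i3}\qquad(i=1,2),
$$

and the two models have the same partial correlation

$$
r=\frac{\rho_{12}-\rho_{13}\rho_{23}}{\{(1-\rho_{13}^2)(1-\rho_{23}^2)\}^{1/2}}.
$$

By (A.1), $q^*_{i3}=q_{i3}$, so $\ell^*_{3|i}=\pm\ell_{3|i}$. Call $i\in\{1,2\}$ *flipped* if $\ell^*_{3|i}\ne\ell_{3|i}$. If neither index is flipped, (A.2) determines $\rho_{13}$ and $\rho_{23}$, and then $r$ determines $\rho_{12}$.

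Suppose that some $i$ is flipped. Use the first identity of (A.2) in the unstarred model and the second in the starred model:

$$
\kappa_{i3}(\ell+m)=\ell_{i|3}+\ell_{3|i}=\ell^*_{i|3}-\ell^*_{3|i}=(\ell-m)/\kappa^*_{i3}.
$$

So $m=\{(1-c)/(1+c)\}\ell$ with $c=\kappa_{i3}\kappa_{i3}^*>0$. It follows that all three means are equal and that $\sigma_3>\sigma_1$. This has three consequences:

- Every $\ell_{j|S}$ in either model is a multiple of $\ell$, so a flipped $\ell_{3|i}$, being nonzero, is nonconstant.
- Every $F_{jk}$ and $F_{jk}^*$ equals $1/2$ at $t=\mu_1$.
- Both $\ell_{1|3}$ and $\ell_{2|3}$ have positive slope.

Apply $\partial_\lambda$ to $F_1+F_2=F_1^*+F_2^*$, cancel the unflipped terms, and divide by two:

$$
s(\kappa_{12}\ell,\lambda)F_{12}+\sum_{i\text{ flipped}}s(\ell_{3|i},\lambda)F_{i3}=s(\kappa^*_{12}\ell,\lambda)F^*_{12}. \tag{A.7}
$$

Evaluate (A.7) at $\mu_1$ and sum over $\lambda$. The signs of the slopes of the flipped $\ell_{3|i}$ must add to zero. Hence both indices are flipped, and the two slopes have opposite signs. Exchanging $1$ and $2$ in both models if necessary, assume that $\lambda=-\ell_{3|1}$ has positive slope.

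We claim that $\ell_{3|2}=\lambda$. If not, (A.7) at $\mu_1$ gives

$$
s(\kappa_{12}\ell,\lambda)-1=s(\kappa_{12}^*\ell,\lambda).
$$

Both values of $s$ lie in $\{0,1\}$, so $\kappa_{12}\ell=\lambda\ne\kappa_{12}^*\ell$. Then (A.7) reads $F_{12}=F_{13}$, while $\ell_{2|1}=\lambda=-\ell_{3|1}$. This contradicts Lemma A.5(b) applied to $F_1$.

Thus $\ell_{3|2}=-\ell_{3|1}$, and (A.1) gives $q_{13}=q_{23}$. Since $\ell_{1|3}$ and $\ell_{2|3}$ have positive slope, they are equal. Therefore

$$
(\ell^*_{3|1},\ell^*_{1|3})=(\ell_{3|2},\ell_{2|3}),\qquad(\ell^*_{3|2},\ell^*_{2|3})=(\ell_{3|1},\ell_{1|3}).
$$

By (A.2), $\rho_{13}^*=\rho_{23}$ and $\rho_{23}^*=\rho_{13}$. The equality of the partial correlations then gives $\rho_{12}^*=\rho_{12}$. The two models differ only by the exchange of $1$ and $2$.

**(c)** Under Condition A the $p$ marginals are distinct. By (a) and (A.5), equation (A.4) holds after relabeling, and Theorem 1(c) applies.

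Assume Condition B. By (b), we may take $p\ge4$. By (a), both models have $p$ marginals equal to the same $\ell$, so (A.6) holds for both. The $\kappa_{ij}$ are distinct, because $q_{ij}=(1+\kappa_{ij}^2)\ell^2$. Counting the letters in (A.6), and using positivity, gives a bijection $e\mapsto e^*$ of the two-element index sets such that

$$
\rho^*_{e^*}=\rho_e,\qquad q^*_{e^*}=q_e,\qquad F^*_{e^*}=F_e .
$$

For fixed $e$, the polynomials $\ell_{k|e}^2=q_{e\cup\{k\}}-q_e$ are distinct nonzero multiples of $\ell^2$. So exactly $p-2$ letters have $\partial_\lambda F_e\ne0$. Counting as in the proof of Theorem 1(c) gives

$$
\{q^*_{e^*\cup\{k\}}:k\notin e^*\}=\{q_{e\cup\{k\}}:k\notin e\}.
$$

Take any triple $T^*$ in the starred model. For each of its three pairs $e^*$, the polynomial $q^*_{T^*}$ equals $q_T$ for some triple $T\supset e$. By Condition B, this $T$ is the same for all three pairs. Regard pairs as edges of the complete graph. We have shown that the inverse bijection sends triangles to triangles. Both graphs have the same finite number of triangles, so the bijection itself does too.

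We finish with the argument of Whitney (1932). Two edges meet exactly when they lie in a common triangle. The $p-1$ edges at a vertex $i$ meet pairwise and contain no triangle. Their images have the same two properties, so they are the $p-1$ edges at some vertex $\pi(i)$. The map $\pi$ is injective, and $\{i,j\}^*=\{\pi(i),\pi(j)\}$. Hence $\rho^*_{\pi(i)\pi(j)}=\rho_{ij}$.

**(d)** Append $p-7$ independent $N(0,18)$ coordinates to both models in Example 2. The maxima still have the same distribution, and the row property that distinguishes the covariance matrices is unchanged. Divide by $\sqrt{18}$. ∎

### Proof of Theorem 3

The function $P(M\le t\mid X=x)$ is real analytic in $(t,x)$. Two models with the same distribution of $(X,M)$ give functions that agree on an open set, and hence everywhere. For $1\le|S|\le2$, put

$$
Q_S(t,x)=\{t\mathbf 1-\mu_S(x)\}^T\Sigma_S^{-1}\{t\mathbf 1-\mu_S(x)\}.
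$$

This polynomial is nonnegative, and it vanishes exactly on

$$
L_S=\{(t,x):t=\mu_i(x)\text{ for all }i\in S\}.
$$

Since the slopes are distinct, the $L_i$ are distinct hyperplanes, and each $L_{ij}$ is nonempty and has codimension two. The $L_{ij}$ are distinct as well. Indeed, if $L_{ij}\subseteq L_k$ with $k\notin\{i,j\}$, then $t-\mu_k(x)$ is a linear combination of $t-\mu_i(x)$ and $t-\mu_j(x)$. The weights add to one, so three of the points in Condition C would be collinear. Thus the $Q_S$ all have minimum zero and have different zero sets, and no two of them differ by a constant.

Consider the lines $x=x_0+tu$. Any two points with different values of $t$ lie on such a line. A given nonconstant polynomial in $(t,x)$ therefore stays nonconstant on the line, and a given nonzero polynomial stays nonzero, for all $(x_0,u)$ outside a proper algebraic set. So we can choose $(x_0,u)$, with $u$ small, such that:

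- $c_i=1-u^T\beta_i>0$ and $c_j^*=1-u^T\beta_j^*>0$ for all $i$ and $j$;
- no two of the $Q_S$ differ by a constant on the line;
- distinct functions among $\{t-\mu_i(x)\}/\sigma_i$ and $\{t-\mu_j^*(x)\}/\sigma_j^*$ remain distinct on the line.

Let $\epsilon\sim N(0,\Sigma)$. Along this line, $P(M\le t\mid X=x)$ is the distribution function of the maximum of

$$
\tilde Y_i=\{\mu_i(x_0)+\epsilon_i\}/c_i,
$$

and likewise in the starred model. The polynomials $q_S$ of $\tilde Y$ are the restrictions of the $Q_S$, so $\tilde Y$ satisfies Condition A.

By Theorem 2(c), $p=p^*$, and after relabeling $\tilde Y$ and $\tilde Y^*$ have the same marginals and correlations. Equality of the marginals says that $\{t-\mu_i(x)\}/\sigma_i$ and $\{t-\mu_i^*(x)\}/\sigma_i^*$ agree on the line. By the choice of the line they agree everywhere. This determines $\sigma_i$, $\alpha_i$ and $\beta_i$. The correlations of $\tilde Y$ are those of $\Sigma$, so $\Sigma$ is determined too.

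If $I$ is also observed, Theorem 1(a) determines each labeled function $\mu_i(x)$ on an open set. These functions are distinct, so the permutation is the identity. ∎
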